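\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}

\title{The tower algorithm for unimodal maps \\ via a renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tiozzo's theorem that Milnor's \emph{tower algorithm}
converges for unimodal maps of entropy greater than $\frac12 \log 2$.
We count how the images of an interval first come to cover the segment between
the turning point and its image, and obtain a renewal equation with
non-negative coefficients. This replaces both kneading theory and the spectral
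theory of transfer operators, and shows that all the sequences in the algorithm
converge exponentially fast.
\end{abstract}

\maketitle

\section{Introduction}

Among interval maps of a given positive entropy, those of constant slope are the
easiest to understand, and by Milnor and Thurston \cite{MT} every piecewise
monotone map of positive entropy is semiconjugate to one of them.
Milnor's \emph{tower algorithm} \cite{Mil} tries to reach this model by
successive changes of coordinate. Tiozzo \cite{Ti} proved that it succeeds for
all unimodal maps of high entropy. The purpose of this note is to give an
elementary proof of his theorem.

\subsection{The algorithm}

Let $I = [0,1]$. A continuous map $f : I \to I$ is \emph{unimodal} if
$f(0) = f(1) = 0$ and there is a \emph{turning point} $c \in (0,1)$ such that
$f$ is strictly increasing on $I_1 := [0,c]$ and strictly decreasing on
$I_2 := [c,1]$. Any boundary-preserving interval map with two laps takes this
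form in a suitable affine coordinate. The unimodal maps of constant slope are
the \emph{tent maps}
$$T_s(x) := s \min\{x, 1-x\}, \qquad 0 < s \leq 2.$$
Starting from $f_0 := f$, one passes from $f_n$ to $f_{n+1}$ as follows.

\smallskip
\textbf{Step 1.} Put $s_n := 2 \max f_n$ and $g_n := T_{s_n}$, so that $g_n$ and
$f_n$ have the same critical value.

\smallskip
\textbf{Step 2.} Write $f_n = g_n \circ h_n$, with $h_n$ an increasing
homeomorphism of $I$. Explicitly, $h_n$ equals $f_n/s_n$ on the first lap of
$f_n$ and $1 - f_n/s_n$ on the second.

\smallskip
\textbf{Step 3.} Exchange the two factors: $f_{n+1} := h_n \circ g_n$.

\smallskip
\noindent Each floor of the tower is thus a commutative diagram
$$\xymatrix{
I \ar[r]^{f_{n+1}} \ar[dr]^{g_n} & I \\
I \ar[r]_{f_n} \ar[u]^{h_n} & I \ar[u]_{h_n}
}$$
and the homeomorphisms $H_0 := \id$, $H_{n+1} := h_n \circ H_n$ satisfy
$f_n \circ H_n = H_n \circ f$.

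\subsection{Convergence}

Milnor asked when the sequence $(f_n)$ has a limit, and whether the slopes $s_n$
recover the entropy of $f$. Tiozzo showed that all the sequences above converge
if $h_{top}(f) > \frac12 \log 2$ \cite[Theorem 4.1]{Ti}, and gave examples where
convergence fails at lower entropy \cite[Section 5]{Ti}.

His proof goes through a spectral gap for the transfer operator. It uses
quasicompactness \cite{BK}, the correspondence between eigenvalues and zeros of
the kneading determinant \cite{BR, Ru}, the semiconjugacy of \cite{MT}, mixing of
tent maps \cite{Bo}, and the simplicity of the smallest zero \cite{Ti2}.
A separate argument and a result from \cite{Mil} then give the convergence of
$(f_n)$, $(g_n)$ and $(h_n)$.

We prove the whole theorem (Theorem \ref{T:main}) without any of these
ingredients. The only result we quote from dynamics is the following formula,
where $\Var$ denotes total variation and $\log^+ := \max\{\log, 0\}$.

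\begin{theorem}[Misiurewicz--Szlenk \cite{MS}] \label{T:MS}
Every continuous piecewise monotone map $f : I \to I$ satisfies
$h_{top}(f) = \lim_{n \to \infty} \frac1n \log^+ \Var_I(f^n)$.
\end{theorem}

The idea is to iterate an interval, cutting it at $c$, and to set aside a copy of
$B = [c, f(c)]$ whenever a cut produces an image which contains $B$. What remains
cannot be cut twice in a row, so it consists of $O(2^{n/2})$ pieces at time $n$.
Hence all faster growth comes from the copies of $B$, whose number obeys a scalar
renewal equation. This equation is aperiodic because $B$ covers itself in one
step.

The tools have a long history. Following the images of an interval as they are
cut is the principle of Hofbauer's diagram \cite{Ho}, and stopping the pieces
which cover a fixed base is familiar from Young's towers \cite{Yo}.
The bound $2^{n/2}$ is adapted from the estimate for ``slow intervals'' in
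\cite{Ti}, which is credited there to an idea in \cite{vS}. Our treatment of
generating functions is classical renewal theory \cite[Chapter XIII]{Fe}, and
renewal equations for transfer operators of interval maps appear in the work of
Mori \cite{Mo}. The point added here is that removing $B$ makes the bound
$2^{n/2}$ hold for \emph{every} interval, after which nothing more needs to be
known about the dynamics.

\section{Tent maps and total variation}

We first express the algorithm in terms of the iterates of $f$. The same
formulas appear, in the language of metrics, in \cite[Section 2]{Ti}.
Let $M_n := \Var_I(f^n)$.

\begin{lemma} \label{L:tower}
For all $n \geq 0$ and $x \in I$ we have $g_n \circ H_{n+1} = H_n \circ f$ and
$$H_n(x) = \frac{\Var_{[0,x]}(f^n)}{M_n}, \qquad s_n = \frac{M_{n+1}}{M_n}.$$
\end{lemma}

\begin{proof}
By construction, $g_n \circ H_{n+1} = f_n \circ H_n = H_n \circ f$. By induction,
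$f^n = g_0 \circ \dots \circ g_{n-1} \circ H_n$. Since
$g_0 \circ \dots \circ g_{n-1}$ is piecewise linear with slopes
$\pm s_0 \cdots s_{n-1}$, we get
$$\Var_{[0,x]}(f^n) = s_0 \cdots s_{n-1} H_n(x).$$
The case $x = 1$ gives $M_n = s_0 \cdots s_{n-1}$, and both formulas follow.
\end{proof}

\section{The transfer operator}

From now on, $f$ is unimodal and $\lambda := e^{h_{top}(f)} > \sqrt2$, so that
$M_n^{1/n} \to \lambda$ by Theorem \ref{T:MS}. Let $v := f(c)$. Then $v > c$,
since otherwise $f(I) \subseteq I_1$, every $f^n$ is unimodal, and $M_n \leq 2$.
We set
$$B := [c, v].$$
Below, an \emph{interval} is any convex subset of $I$; it may be open, closed,
half-open, a point, or empty.

Let $BV$ be the Banach space of functions $\varphi : I \to \mathbb{C}$ for which
$\Vert \varphi \Vert := \Var_I(\varphi) + \Vert \varphi \Vert_\infty$ is finite.
As in \cite{Ti}, the \emph{transfer operator} is
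$$\LL\varphi(y) := \begin{cases}
\varphi\big((f|_{I_1})^{-1}(y)\big) + \varphi\big((f|_{I_2})^{-1}(y)\big)
& \text{if } y \leq v, \\
0 & \text{if } y > v. \end{cases}$$
It preserves non-negative functions, and it is bounded on $BV$ because
$\Var_I(\LL\varphi) \leq \Var_I(\varphi) + 2|\varphi(c)|$.
For any interval $J$,
\begin{equation} \label{E:L}
\LL \chi_J = \chi_{f(J \cap I_1)} + \chi_{f(J \cap I_2)}
\qquad \text{and} \qquad
\int_I \LL^n \chi_J \, dy = \Var_J(f^n).
\end{equation}
The second formula holds since, for all but finitely many $y$, the number
$\LL^n\chi_J(y)$ counts the laps of $f^n|_J$ whose image contains $y$.

\subsection{Cutting intervals}

\begin{definition}
The \emph{children} of an interval $J$ and the number $b(J)$ are defined as
follows.
\begin{enumerate}
\item If $c \notin J$, then $J$ has the single child $f(J)$, and $b(J) := 0$.
\item If $c \in J$, then $J$ has two children, one for each of the intervals
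$K_i := f(J \cap I_i)$, $i = 1, 2$. The child is $K_i \setminus B$ if
$c \in K_i$, and $K_i$ otherwise. We let $b(J)$ be the number of indices $i$
with $c \in K_i$.
\end{enumerate}
\end{definition}

In case (2), the largest point of $K_i$ is $v$. So if $c \in K_i$, then $K_i$ is
the disjoint union of $B$ and the interval $K_i \cap [0,c)$. By \eqref{E:L}, in
both cases we have the pointwise identity
\begin{equation} \label{E:step}
\LL\chi_J = b(J) \chi_B + \sum_{J' \text{ child of } J} \chi_{J'}.
\end{equation}

Generation $0$ of $J$ consists of $J$ itself, and generation $n+1$ consists of
the children of the members of generation $n$, listed with multiplicity.

\begin{lemma} \label{L:count}
For any interval $J$, generation $n$ has at most $2^{\lceil n/2 \rceil}$ members.
\end{lemma}

\begin{proof}
If an interval has two children, then neither of them contains $c$, so each has
only one child. Therefore every interval has at most two grandchildren.
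\end{proof}

\subsection{The renewal equation}

With sums running over the members $K$ of generation $n$ of $J$, define
$$u_n^J := \sum_K \chi_K, \qquad b_{n+1}^J := \sum_K b(K).$$
Note that $\Vert \chi_K \Vert \leq 3$, and that $b(K)$ is at most the number of
children of $K$. Hence Lemma \ref{L:count} gives
$\Vert u_n^J \Vert \leq 3 \cdot 2^{\lceil n/2 \rceil}$ and
$0 \leq b_n^J \leq 2^{\lceil n/2 \rceil}$, and the series
$$U_J(t) := \sum_{n \geq 0} u_n^J t^n \in BV, \qquad
\beta_J(t) := \sum_{n \geq 1} b_n^J t^n \in \mathbb{C}$$
are holomorphic in the disk $D := \{ |t| < 1/\sqrt2 \}$. On compact subsets of
$D$ they are bounded independently of $J$. We abbreviate $\beta := \beta_B$.

Summing \eqref{E:step} over a generation yields
$\LL u_n^J = u_{n+1}^J + b_{n+1}^J \chi_B$. Since $u_0^J = \chi_J$, this means
that
\begin{equation} \label{E:key}
(1 - t\LL) \, U_J(t) = \chi_J - \beta_J(t) \chi_B \qquad \text{for } t \in D.
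\end{equation}
For small $t$, the case $J = B$ reads
$(1 - t\LL)^{-1}\chi_B = U_B(t)/(1 - \beta(t))$. Substituting it into the general
case, we obtain the \emph{renewal equation}
\begin{equation} \label{E:renewal}
\sum_{n \geq 0} t^n \LL^n \chi_J
= U_J(t) + \frac{\beta_J(t)}{1 - \beta(t)} \, U_B(t).
\end{equation}

\begin{lemma} \label{L:zero}
There exists $r \in (0, 1/\sqrt2)$ such that $\beta(r) = 1$, $\beta'(r) > 0$, and
$1 - \beta$ has no other zero in the disk $\{ |t| \leq r \}$.
\end{lemma}

\begin{proof}
Take $J = I$ in \eqref{E:renewal} and integrate over $I$. By \eqref{E:L}, the
left-hand side becomes $\sum M_n t^n$, whose radius of convergence is
$1/\lambda < 1/\sqrt2$. So the right-hand side is not holomorphic in all of $D$,
and $\beta(t_0) = 1$ for some $t_0 \in D$. As $\beta$ has non-negative
coefficients, $\beta(0) = 0$ and $\beta(|t_0|) \geq 1$, there is
$r \in (0, |t_0|]$ with $\beta(r) = 1$, and $\beta'(r) > 0$.

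We claim that $b_1^B > 0$. If not, the interval $f(B)$, which contains $v$, misses
$c$, so $f(B) \subseteq (c,v]$. Then $(c,v]$ is forward invariant and contains
both children of $B$, namely $\{v\}$ and $f(B)$. Thus no member of a later
generation contains $c$, and $\beta \equiv 0$, a contradiction.

Finally, let $|t| \leq r$ and $t \neq r$. Then $\operatorname{Re} t < r$ and
$\operatorname{Re} t^n \leq r^n$ for all $n$. Since $b_1^B > 0$, it follows that
$\operatorname{Re} \beta(t) < \beta(r) = 1$.
\end{proof}

\noindent \textbf{Example.} If $v = 1$, the children of $B$ are $\{1\}$ and
$[0,c)$. The first never returns to $c$, while every two steps the second doubles
(up to endpoints) and releases two copies of $B$. Thus
$\beta(t) = t + 2t^3 + 4t^5 + \dots = t/(1 - 2t^2)$, and $r = 1/2$.

\subsection{Asymptotics of the iterates}

Let us set
$$\rho := \frac{U_B(r)}{r \beta'(r)} \in BV, \qquad m(J) := \beta_J(r).$$
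Then $\rho \geq \chi_B / (r\beta'(r))$, so $\rho$ is non-negative and has positive
integral. Moreover $m(B) = 1$.

\begin{proposition} \label{P:intervals}
We have $r = 1/\lambda$ and $\LL\rho = \lambda\rho$. The function $m$ is monotone
under inclusion, and there exist $C > 0$ and $\theta \in (0,1)$ such that
$$\Vert \lambda^{-n} \LL^n \chi_J - m(J) \rho \Vert \leq C \theta^n$$
for every interval $J$ and every $n \geq 0$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:zero}, we can choose $R \in (r, 1/\sqrt2)$ so that $r$ is the
only zero of $1 - \beta$ in $\{ |t| \leq R \}$. Near $r$ we have
$1 - \beta(t) \sim r\beta'(r)(1 - t/r)$, so the pole at $r$ cancels in
$$E_J(t) := U_J(t) + \frac{\beta_J(t)}{1 - \beta(t)} \, U_B(t)
- \frac{m(J) \rho}{1 - t/r}.$$
Hence $E_J$ is holomorphic in a neighbourhood of $\{ |t| \leq R \}$. On the
circle $|t| = R$, the norm of $E_J(t)$ is bounded by a constant $C$ independent
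of $J$. By \eqref{E:renewal}, its $n$-th Taylor coefficient at $0$ is
$\LL^n\chi_J - r^{-n} m(J) \rho$. Cauchy's estimate, with $\theta := r/R$, gives
$$\Vert r^n \LL^n \chi_J - m(J) \rho \Vert \leq C \theta^n.$$
As $\LL$ preserves non-negative functions, this shows that $m$ is monotone; in
particular $m(I) \geq m(B) = 1$. Taking $J = I$ and integrating, we find
$r^n M_n \to m(I) \int \rho > 0$, hence $r = 1/\lambda$. Finally, \eqref{E:key}
with $J = B$ and $t = r$ says that $\LL\rho = \lambda\rho$.
\end{proof}

Because the estimate is uniform in $J$, it passes to all of $BV$.

\begin{corollary} \label{C:BV}
There is a linear functional $m$ on $BV$, with $m(\chi_J) = m(J)$, such that for
all $\varphi \in BV$ and $n \geq 0$
$$\Vert \lambda^{-n} \LL^n \varphi - m(\varphi) \rho \Vert
\leq 8 C \theta^n \Vert \varphi \Vert.$$
\end{corollary}

\begin{proof}
Suppose first that $\varphi$ is non-negative and non-decreasing. The sets
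$J_a := \{ \varphi > a \}$ are intervals, and
$\varphi(x) = \int_0^{\Vert \varphi \Vert_\infty} \chi_{J_a}(x) \, da$.
Put $m(\varphi) := \int_0^{\Vert \varphi \Vert_\infty} m(J_a) \, da$; the
integrand is monotone. Since $\LL^n\varphi(y)$ is a finite sum of values of
$\varphi$, for every $y$ we have
$$\big(\lambda^{-n}\LL^n\varphi - m(\varphi)\rho\big)(y)
= \int_0^{\Vert \varphi \Vert_\infty}
\big(\lambda^{-n}\LL^n\chi_{J_a} - m(J_a)\rho\big)(y) \, da.$$
Applying this at single points and along finite partitions of $I$, we see that
the function on the left has norm at most
$C\theta^n \Vert \varphi \Vert_\infty$.

Any real $\varphi \in BV$ is the difference of
$w(x) := \Var_{[0,x]}(\varphi) + \Vert \varphi \Vert_\infty$ and $w - \varphi$,
which are non-negative, non-decreasing and bounded by $2\Vert \varphi \Vert$.
Treating real and imaginary parts separately gives the estimate in general.
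The number $m(\varphi)$ is determined by
$m(\varphi)\rho = \lim \lambda^{-n}\LL^n\varphi$, so it is linear in $\varphi$
and equals $m(J)$ for $\varphi = \chi_J$.
\end{proof}

In particular, $\lambda^{-n}\LL^n$ converges in operator norm to a projection of
rank one. So $\lambda$ is a simple eigenvalue, and the rest of the spectrum lies
in $\{ |z| \leq \theta\lambda \}$. This is the spectral gap established in
\cite{Ti}.

\section{Convergence of the algorithm}

We can now prove \cite[Theorem 4.1]{Ti}, with explicit limits and an exponential
rate. In part (1) we have written the normalizing factor $\lambda^{-n}$, which is
left implicit there.

\begin{theorem} \label{T:main}
Suppose that the unimodal map $f$ has entropy $\log\lambda > \frac12 \log 2$.
Then the following hold, with error $O(\theta^n)$ in each limit for some
$\theta < 1$.
\begin{enumerate}
\item For every $\varphi \in BV$, the sequence $\lambda^{-n}\LL^n\varphi$
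converges in $BV$ to a multiple of $\rho$, which is an eigenvector of $\LL$ with
eigenvalue $\lambda$.
\item The maps $H_n$ converge uniformly to a continuous, non-decreasing
surjection $H_\infty : I \to I$ with $H_\infty \circ f = T_\lambda \circ H_\infty$.
The tent map $T_\lambda$ has the same entropy as $f$.
\item The maps $f_n$ converge uniformly to $T_\lambda$.
\item The maps $g_n$ converge uniformly to $T_\lambda$, and the maps $h_n$
converge uniformly to the identity.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Proposition \ref{P:intervals} and Corollary \ref{C:BV}.
By Lemma \ref{L:tower}, \eqref{E:L} and Proposition \ref{P:intervals}, uniformly
in $x$ we have
$$\lambda^{-n} M_n H_n(x) = \int_I \lambda^{-n}\LL^n \chi_{[0,x]} \, dy
= m([0,x]) \int_I \rho \, dy + O(\theta^n).$$
For $x = 1$, this says that $\lambda^{-n}M_n$ tends to a positive constant, with
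error $O(\theta^n)$. Therefore, setting $H_\infty(x) := m([0,x])/m(I)$,
$$\Vert H_n - H_\infty \Vert_\infty = O(\theta^n), \qquad
s_n = \frac{M_{n+1}}{M_n} = \lambda + O(\theta^n).$$
In particular $\lambda \leq 2$. Since $h_n \circ H_n = H_{n+1}$ with $H_n$ onto,
and $f_n = g_n \circ h_n$, we deduce
\begin{align*}
\Vert g_n - T_\lambda \Vert_\infty & = \tfrac12 |s_n - \lambda| = O(\theta^n), \\
\Vert h_n - \id \Vert_\infty & = \Vert H_{n+1} - H_n \Vert_\infty = O(\theta^n), \\
\Vert f_n - T_\lambda \Vert_\infty & \leq \Vert g_n - T_\lambda \Vert_\infty
+ \lambda \Vert h_n - \id \Vert_\infty = O(\theta^n).
\end{align*}
This proves (3) and (4).

As a uniform limit of increasing homeomorphisms of $I$, the map $H_\infty$ is
continuous, non-decreasing and onto. Letting $n \to \infty$ in
$g_n \circ H_{n+1} = H_n \circ f$ gives
$T_\lambda \circ H_\infty = H_\infty \circ f$. Finally,
$\Var_I(T_\lambda^n) = \lambda^n$, so $h_{top}(T_\lambda) = \log\lambda$ by
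Theorem \ref{T:MS}. This proves (2).
\end{proof}

\end{document}
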